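# The Azéma–Yor embedding for Feller and Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Feller process, among the standard Skorokhod embeddings of finitely many given laws, there is one whose running maximum is stochastically largest and one whose running maximum is stochastically smallest. Both are of barrier type, and we give formulas for both extremal laws. For a large class of Lévy processes the barrier embedding is unique and needs no randomisation. Without negative jumps it is a draw-down time given explicitly by the scale function. We also solve the general draw-up problem left open by Li, Vu and Zhou.

## 1. Introduction

Li, Vu and Zhou [20] compute laws at the general draw-down time $\inf\{t:X_t<\xi(S_t)\}$ of a spectrally negative Lévy process $X$ with running maximum $S$. A main motivation for these times is the theorem of Azéma and Yor [1]. It says that every centred law is the law of Brownian motion at a draw-down time, and that this time has the stochastically largest maximum among all uniformly integrable embeddings. We extend this theorem to processes with jumps.

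**Previous results.**

- For Brownian motion, the largest maximum is due to Blackwell–Dubins [7] and Azéma–Yor [1], and the smallest to Perkins [25]. General initial laws are treated in [16, 17], and several marginals in [9, 15, 23] and, in full generality, in [4]. There are versions for one-dimensional diffusions [24] and simple random walk [14].
- Beiglböck, Cox and Huesmann [3] describe optimal embeddings for a given cost for a class of *continuous* Feller processes. They list càdlàg processes first among their open directions. Duality for more general processes is studied in [13].
- For processes with jumps there are embeddings of Root and Rost type [28, 12], embeddings based on local times and excursions [6, 26, 22], and one based on a time change [11].
- Draw-ups of constant size are treated in [19]. For a general draw-up function, [20] leaves open whether the exit problems can be solved with scale functions.

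To my knowledge, the existence of a stochastically largest or smallest maximum was not known for general Markov processes, or even for symmetric stable processes. Theorem 1 proves it for all Feller processes, in any dimension and with any number of marginals. Theorems 2 and 3 identify the optimal time for Lévy processes. Theorem 4 answers the question of [20].

Several ideas are borrowed. The path swap in Section 5 goes back to Hobson and is central in [3]. The minimax step follows Rainwater [27], and the uniqueness argument is Loynes's [21]. Identity (9) replaces the martingale pathwise inequalities of [9, 15]. Formula (4) is modelled on the known description of Root's barrier [10, 12].

## 2. Results

### 2.1 Feller processes

Let $(P_t)$ be a conservative Feller semigroup on a locally compact, second countable Hausdorff space $E$. A *realisation* is a càdlàg process $X$ that is Markov with this semigroup in some filtration satisfying the usual conditions. The filtration may contain extra randomness. Fix a continuous $\varphi:E\to\mathbb R$ and put
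$$S_t=\sup_{u\le t}\varphi(X_u).$$

An *embedding* of probability laws $\mu_0,\dots,\mu_n$ is a realisation with finite stopping times $0=\sigma_0\le\dots\le\sigma_n$ such that $X_{\sigma_i}\sim\mu_i$. It is *standard* if each occupation measure
$$\nu_i(f)=\mathbb E\int_{\sigma_{i-1}}^{\sigma_i}f(X_t)\,dt$$
is $\sigma$-finite and dominates no nonzero $(P_t)$-invariant measure.

Some such restriction is necessary, since a recurrent process could first run to a high level and come back. An embedding is standard in each of the following cases.

- *$X$ is transient*, meaning that $\Lambda=\int_0^\infty\mu_0P_t\,dt$ is $\sigma$-finite. An invariant $m\le\Lambda$ satisfies $m\le\Lambda P_t$, which tends to $0$ on sets of finite $\Lambda$-measure.
- *$X$ is a nonconstant Lévy process and $\mathbb E\sigma_n<\infty$.* There is no nonzero finite invariant measure.
- *$X$ is linear Brownian motion and $X_{\cdot\wedge\sigma_n}$ is uniformly integrable.* The occupation densities vanish at infinity.

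By Lemma 1 below, all standard embeddings of $(\mu_i)$ have the same $\nu_i$.

Call $(\tau_i)$ a *barrier embedding* if there are Borel functions $b_i:E\to[-\infty,\infty]$ such that, almost surely,
$$S_t\le b_i(X_t)\quad\text{for }\tau_{i-1}\le t<\tau_i,\qquad S_{\tau_i}\ge b_i(X_{\tau_i}).\tag{1}$$
Call it a *reverse barrier embedding* if both inequalities are reversed. When $E=\mathbb R$, $\varphi(x)=x$ and $b_i$ is nondecreasing, (1) describes a draw-down time.

To state the extremal laws, fix $s\in\mathbb R$ and a tuple $K=(K_1,\dots,K_n)$ of compact subsets of $D=\{\varphi<s\}$. Put $I^i_t=1$ if there are times $t\le t_i\le\dots\le t_n$ with $X_{t_k}\in K_k$ for $k=i,\dots,n$ and with $X$ in $D$ throughout $[t,t_n]$. Otherwise put $I_t^i=0$. Put $I^{n+1}_t=1_D(X_t)$.

Let $N^i_t$ be the negative variation of $I^i$ on $[0,t]$, that is, its number of switches from $1$ to $0$. Define
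$$v_i(x)=\mathbb E_xI^i_0,\qquad h_i(x)=\mathbb E_x\int_0^\infty e^{-t}N^i_t\,dt.$$
These functions are bounded (Section 4) and do not depend on the marginals. Set
$$\underline\beta_s(K)=\mu_0(v_1)-\sum_{i=1}^n(\mu_{i-1}+\nu_i-\mu_i)(h_i),\qquad
\overline\beta_s(K)=\mu_0(v_1)+\sum_{i=1}^n\mu_i(v_{i+1}-v_i).$$

**Theorem 1.** *Suppose that $\mu_0,\dots,\mu_n$ have a standard embedding.*

*(i) They have a standard barrier embedding $(\tau_i)$ and a standard reverse barrier embedding $(\tau_i')$.*

*(ii) For any such $(\tau_i)$ and $(\tau_i')$, every standard embedding $(\sigma_i)$ satisfies*
$$\mathbb P(S_{\tau_k'}\ge s)\le\mathbb P(S_{\sigma_k}\ge s)\le\mathbb P(S_{\tau_k}\ge s)\qquad\text{for all }s\in\mathbb R,\ k\le n.$$

*(iii) The extremal laws are*
$$\mathbb P(S_{\tau_n}<s)=\sup_K\underline\beta_s(K),\qquad \mathbb P(S_{\tau'_n}<s)=\inf_K\overline\beta_s(K).\tag{2}$$

For Brownian motion from $0$, with $n=1$, centred $\mu_1$ and $K=\{z\}$, one finds $1-\underline\beta_s(K)=\int(x-z)^+\mu_1(dx)/(s-z)$. This is the classical Blackwell–Dubins bound.

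### 2.2 Lévy processes

In the remaining theorems $X$ is a real Lévy process, $X_0=0$, $\varphi(x)=x$, $n=1$ and $\mu=\mu_1$. Write $T_s=\inf\{t\ge0:X_t\ge s\}$. Condition (1) allows randomisation when $S_t=b(X_t)$. The next theorem removes it.

**Theorem 2.** *Let $0$ be regular for both $(0,\infty)$ and $(-\infty,0)$, as it is whenever $X$ has unbounded variation. Let $\mu$ have a standard embedding $\sigma$. Assume that*

*(a) $0$ is regular for $\{0\}$, or*

*(b) $\mu$ is absolutely continuous.*

*Then for some Borel function $b$,*
$$\tau=\inf\{t\ge0:S_t\ge b(X_t)\}\tag{3}$$
*is a standard barrier embedding of $\mu$. It is the only one, up to null sets.*

*In case (a), let $L^x$ be the local times, normalised as occupation densities. Put $\ell(x)=\mathbb EL^x_\sigma$, and let $\widehat{\mathbb E}_x$ refer to the dual process started at $x$. Then one can take*
$$b(x)=\inf\{s\in\mathbb Q:V_s(x)=\ell(x)\},\qquad V_s(x)=\inf_\rho\widehat{\mathbb E}_x\big[L^0_{\rho\wedge T_s}+\ell(X_\rho)1_{\{\rho<T_s\}}\big],\tag{4}$$
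*where $\rho$ ranges over stopping times.*

The function $\ell$ depends only on $\mu$. If $X$ is transient with potential density $u^0$, then $\ell=u^0-u^0*\mu$. If $\mathbb E\sigma<\infty$, then $\ell$ is the continuous function with Fourier transform $(1-\hat\mu)/\Psi$, where $\mathbb Ee^{i\theta X_t}=e^{-t\Psi(\theta)}$.

Now suppose that $X$ has no negative jumps and is not a subordinator. Draw-downs of $X$ are exactly draw-ups of the spectrally negative process $-X$. Let $\psi(\theta)=\log\mathbb Ee^{-\theta X_1}$, with largest root $\Phi$. The scale function $W^{(q)}$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$ and has Laplace transform $1/(\psi-q)$.

**Theorem 3.** *Let $X$ have no negative jumps and unbounded variation, and let $\mu$ have an embedding $\sigma$. If $\mathbb EX_1=0$, assume $\mathbb E\sigma<\infty$. If $\mathbb EX_1>0$, assume $\int e^{-\Phi x}\mu(dx)=1$. Let $Q$ be the left-continuous quantile function of $\mu$, let $W=W^{(0)}$, and define*
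$$p(s)=\min\Big\{p\in[0,1]:\int_0^pW(s-Q(u))\,du=W(s)\Big\},\qquad \xi_\mu(s)=\lim_{r\downarrow s}Q(p(r)).$$
*Then the embedding (3) is the draw-down time $\inf\{t\ge0:X_t\le\xi_\mu(S_t)\}$, and $\mathbb P(S_\tau<s)=p(s)$ for $s>0$.*

For the spectrally positive $\alpha$-stable process and atomless $\mu$, the boundary therefore solves
$$\int_{-\infty}^{\xi(s)}(s-x)^{\alpha-1}\mu(dx)=s^{\alpha-1}.$$
At $\alpha=2$ this is the barycentre equation of Azéma and Yor.

**Theorem 4 (the draw-up problem).** *Let $X$ have no negative jumps and not be a subordinator. Fix $q\ge0$, and write $W=W^{(q)}$ and*
$$Z(x,\theta)=e^{\theta x}\Big(1+(q-\psi(\theta))\int_0^xe^{-\theta y}W(y)\,dy\Big).$$
*Let $\xi$ be Borel on $[0,\infty)$, with $a(s)=s-\xi(s)>0$ and with $a$ and $1/a$ locally bounded. Put $\tau=\inf\{t:X_t<\xi(S_t)\}$.*

*Then $X_\tau=\xi(S_\tau)$ on $\{\tau<\infty\}$. The measure $G(ds)=\mathbb E[e^{-q\tau};S_\tau\in ds,\tau<\infty]$ equals $\sum_{k\ge0}(-1)^kG_k$, where*
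$$G_0(ds)=\frac{W(ds)}{W(a(s))},\qquad G_{k+1}(ds)=\frac{ds}{W(a(s))}\int_{[0,s]}W'(s-\xi(r))\,G_k(dr).$$
*Here $W(ds)$ includes the atom $W(0)$ at $0$, and the series converges in total variation on compact sets. With $T_s^+=\inf\{t:X_t>s\}$, for $s>0$, $\theta\ge0$ and $y<s$,*
$$\mathbb E\big[e^{-qT_s^+-\theta(X_{T_s^+}-s)};T_s^+<\tau\big]=Z(s,\theta)-\int_{[0,s]}Z(s-\xi(r),\theta)\,G(dr),\tag{5}$$
$$\mathbb E\int_0^{\tau\wedge T_s^+}e^{-qt}1_{\{X_t\in dy\}}\,dt=\Big(\int_{[0,s]}W(y-\xi(r))\,G(dr)-W(y)\Big)dy.\tag{6}$$

## 3. Occupation measures

Every realisation is strong Markov and quasi-left-continuous. Functionals built from entrance times are universally measurable, which suffices throughout. For a possibly infinite stopping time $\sigma$, write
$$\mu_\sigma=\mathbb P(X_\sigma\in\cdot\,,\sigma<\infty),\qquad \nu_\sigma(f)=\mathbb E\int_0^\sigma f(X_t)\,dt.$$

**Lemma 1.** *Let $\sigma,\tau$ be stopping times of realisations with the same initial law. Suppose that $\nu_\sigma,\nu_\tau$ are $\sigma$-finite and $\mu_\tau\le\mu_\sigma$. Then $(\nu_\sigma-\nu_\tau)^+$ is invariant. If also $\nu_\tau\le\nu_\sigma$, then $\mu_\tau=\mu_\sigma$.*

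*Proof.* Let $\mu_0$ be the initial law. Choose a Borel $g$ with $0<g\le1$ and $(\nu_\sigma+\nu_\tau)(g)<\infty$. Put
$$\Gamma_t=\int_0^tg(X_u)\,du,\qquad U_gf(x)=\mathbb E_x\int_0^\infty e^{-\Gamma_t}f(X_t)\,dt.$$
Then $0<U_gg\le1$.

For $0\le f\le g$, the process $R_t=\int_t^\infty e^{-(\Gamma_u-\Gamma_t)}f(X_u)\,du$ takes values in $[0,1]$ and satisfies $R'=g(X)R-f(X)$. On $\{\sigma=\infty\}$ we have $\Gamma_\infty<\infty$ a.s., so $R_t\to0$ there. Integrating over $[0,\sigma]$ and using the strong Markov property gives
$$\mu_\sigma U_gf-\mu_0U_gf=\nu_\sigma(g\,U_gf)-\nu_\sigma(f).$$
Subtract the same identity for $\tau$. With $w=\nu_\sigma-\nu_\tau$ we obtain
$$w+(\mu_\sigma-\mu_\tau)U_g=(gw)U_g.\tag{7}$$
If $w\ge0$, integrating $g$ in (7) gives $(\mu_\sigma-\mu_\tau)(U_gg)\le0$. Hence $\mu_\sigma=\mu_\tau$.

In general, (7) shows that $m=w^+$ satisfies $m\le(gm)U_g$. Since $(gm)U_gg\le m(g)<\infty$, equality holds. Let $U$ be the $1$-resolvent. The resolvent identity $U_g=U+U_g(1-g)U$ gives
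$$m=(gm)U+((1-g)m)U=mU.$$
So for $0\le f\le g$, the function $y(t)=mP_tf$ satisfies $y(t)=e^t\big(y(0)-\int_0^te^{-u}y(u)\,du\big)$. Differentiating shows that $y$ is constant. ∎

Apply the lemma in both directions to the $i$-th stages of two standard embeddings. It shows that their measures $\nu_i$ agree.

**Lemma 2.** *Let $N$ be a finite nondecreasing path functional, not necessarily adapted, with $N_{t+u}=N_t+N_u\circ\theta_t$, where $\theta_t$ is the shift. Suppose that $h(x)=\mathbb E_x\int_0^\infty e^{-t}N_t\,dt$ is bounded. Then every embedding satisfies*
$$\mathbb E[N_{\sigma_i}-N_{\sigma_{i-1}}]=(\mu_{i-1}+\nu_i-\mu_i)(h)\in[0,\infty].$$

*Proof.* Put $R_t=\int_0^\infty e^{-u}N_u\circ\theta_t\,du$. Then $R_t+N_t=\int_t^\infty e^{-(u-t)}N_u\,du$ is absolutely continuous, with derivative $R_t$. Hence
$$N_{\sigma_i}-N_{\sigma_{i-1}}=R_{\sigma_{i-1}}+\int_{\sigma_{i-1}}^{\sigma_i}R_t\,dt-R_{\sigma_i}.$$
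Take expectations and use the strong Markov property. ∎

## 4. Optimality: proof of Theorem 1(ii) and (iii)

Fix $s$ and $K$. Let $F=E\setminus D$, and let $T$ be the entrance time of $F$. Quasi-left-continuity, applied to the entrance times of $\{\varphi>s-1/k\}$, shows that a.s., for all $t$, we have $S_t<s$ if and only if $t<T$.

The following properties are immediate from the definition of $I^i$.

- **(P1)** $\Delta^i_t:=I^{i+1}_t-I^i_t\ge0$, and $\Delta^i_t=0$ if $X_t\in K_i\cup F$.
- **(P2)** If $X$ avoids $F$ on $[r,t)$, then $I^i$ is nonincreasing on $[r,t]$.
- **(P3)** If $X$ avoids $K_i$ on $[r,t)$, then $I^i$ is nondecreasing on $[r,t]$, so $N^i_t=N^i_r$.

We check that Lemma 2 applies to $N^i$. It is additive because $I^i_t=I^i_0\circ\theta_t$. Put $\zeta_0=0$ and
$$\kappa_j=\inf\{t\ge\zeta_{j-1}:X_t\in K_i\},\qquad \zeta_j=\inf\{t\ge\kappa_j:X_t\in F\}.$$
These times tend to infinity because paths are càdlàg. By (P2) and (P3),
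$$N^i_t=\sum_{j\ge1}\big(I^i_{\kappa_j\wedge t}-I^i_{\zeta_j\wedge t}\big)\le\#\{j:\kappa_j\le t\}.\tag{8}$$
In particular $N^i$ is measurable.

The Feller property gives $c=\sup_{x\in K_i}\mathbb E_xe^{-T}<1$. To see this, take a continuous compactly supported function with values in $[0,1]$ that equals $1$ on $K_i$ and $0$ on $F$. Approximate it uniformly from the domain of the generator, and apply Dynkin's formula at $T\wedge t$ for small $t$. Now (8) gives $h_i\le1/(1-c)$.

Let $(\sigma_i)$ be any embedding. By (P2), $I^i+N^i$ is constant on $[0,T]$. Also $I^{n+1}_{\sigma_n\wedge T}=1_{\{\sigma_n<T\}}$. Telescoping gives the key identity
$$1_{\{\sigma_n<T\}}=I^1_0-\sum_{i=1}^n\big(N^i_{\sigma_i\wedge T}-N^i_{\sigma_{i-1}\wedge T}\big)+\sum_{i=1}^n\Delta^i_{\sigma_i}1_{\{\sigma_i<T\}}.\tag{9}$$
All terms in both sums are nonnegative. Therefore
$$I^1_0-\sum_i\big(N^i_{\sigma_i}-N^i_{\sigma_{i-1}}\big)\ \le\ 1_{\{\sigma_n<T\}}\ \le\ I^1_0+\sum_i\Delta^i_{\sigma_i}.\tag{10}$$
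For a standard embedding, Lemmas 1 and 2 and the strong Markov property turn (10) into
$$\underline\beta_s(K)\le\mathbb P(S_{\sigma_n}<s)\le\overline\beta_s(K).\tag{11}$$

*Barrier embeddings.* Let $(\tau_i)$ be standard and satisfy (1). Put $B_i=D\cap\{b_i<s\}$, and choose compact sets $K_i\subset B_i$ with $\mu_i(B_i\setminus K_i)<\varepsilon$.

By (1), $X$ avoids $K_i$ on $[\tau_{i-1}\vee T,\tau_i)$. By (P3), the first sum in (9) therefore equals $\sum_i(N^i_{\tau_i}-N^i_{\tau_{i-1}})$. On $\{\tau_i<T\}$ we have $X_{\tau_i}\in B_i$. By (P1), the second sum has mean at most $n\varepsilon$. Hence
$$\mathbb P(S_{\tau_n}<s)\le\underline\beta_s(K)+n\varepsilon.$$

*Reverse barrier embeddings.* Let $(\tau'_i)$ be one. Put $B_i=D\cap\{b_i\ge s\}$, and choose $K_i\subset B_i$ as before.

Now $X$ avoids $K_i$ on $[\tau'_{i-1},\tau'_i\wedge T)$, so the first sum in (9) vanishes. On $\{\tau'_i\ge T\}$ we have $X_{\tau_i'}\in B_i\cup F$, so $\mathbb E[\Delta^i_{\tau_i'};\tau_i'\ge T]\le\varepsilon$. Hence
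$$\mathbb P(S_{\tau'_n}<s)\ge\overline\beta_s(K)-n\varepsilon.$$

Together with (11), these bounds prove (iii), and (ii) for $k=n$. For $k<n$, discard the later stopping times. ∎

## 5. Existence: proof of Theorem 1(i)

We freely adjoin independent uniform variables $\chi,\chi',\dots$ to the initial $\sigma$-field. We use two standard facts.

**Compactness** [2]. Let $\mathcal R$ be the set of adapted, right-continuous, nondecreasing processes $A:[0,\infty]\to[0,1]$ with $A_\infty=1$. Give it the weakest topology making $A\mapsto\mathbb E\int_{[0,\infty]}Y_t\,dA_t$ continuous for every bounded measurable $Y$ with continuous paths on $[0,\infty]$. Then $\mathcal R$ is convex and compact. We identify $A$ with the stopping time $\inf\{t:A_t>\chi\}$.

**Canonical form.** Let $\sigma$ be a stopping time of a realisation, and let $r$ be a real variable known at time $0$. By the Markov property, $\mathbb P(\sigma\le t\mid r,X)$ depends only on $r$ and the path up to time $t$. Its generalised inverse is thus a stopping time $\vartheta(r,X,\chi)$, and $(r,X,\vartheta)$ has the law of $(r,X,\sigma)$.

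**Lemma 3.** *Let $Y$ be as above with $Y_\infty=0$, and let $f\in C_0(E)$. Then $A\mapsto\mathbb E\int_{[0,\infty)}Y_tf(X_t)\,dA_t$ is continuous on $\mathcal R$.*

*Proof.* Replacing $f(X_t)$ by $\varepsilon^{-1}\int_t^{t+\varepsilon}f(X_u)\,du$ gives a continuous functional. By the strong Markov property, the error is at most
$$\|Y\|_\infty\sup_{x,\,u\le\varepsilon}\mathbb E_x|f(X_u)-f(x)|,$$
uniformly in $A$. This tends to $0$, because $P_u(f^2)-2fP_uf+f^2\to0$ uniformly as $u\to0$. ∎

**Lemma 4.** *Let $\rho_0\le\rho_1$ be finite stopping times and $\lambda$ a finite measure on $E$. At least one of the following holds.*

*(A) Some Borel set $B$ with $\lambda(E\setminus B)=0$ is a.s. not visited by $X$ during $[\rho_0,\rho_1)$.*

*(B) After adjoining uniform variables, there is a stopping time $\rho$ with $\rho_0\le\rho<\rho_1$ on $\{\rho<\infty\}$ and $0\ne\mu_\rho\le\lambda$.*

*Proof.* Let $\mathcal R'$ consist of those $A\in\mathcal R$ with $\mathbb E\int((\rho_0-t)^+\wedge1)\,dA_t=0$. This set is convex and compact. For $A\in\mathcal R'$, define a finite measure by
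$$m_A(f)=\mathbb E\int\big((\rho_1-t)^+\wedge1\big)f(X_t)\,dA_t.$$

Suppose some $m_A$ is not singular to $\lambda$, and let $\rho$ be the corresponding stopping time. Then $m'=\mathbb P(X_\rho\in\cdot\,,\rho<\rho_1)\ge m_A$, so $m=m'\wedge\lambda\ne0$. Reset $\rho$ to $\infty$ unless $\rho<\rho_1$ and $\chi'\le(dm/dm')(X_\rho)$. This gives (B).

Otherwise, for every $A\in\mathcal R'$,
$$\inf\{m_A(f)+\lambda(1-f):f\in C_0(E),\ 0\le f\le1\}=0.$$
The expression is affine in each variable, and continuous in $A$ by Lemma 3. By the minimax theorem there are such functions $f_k$ with
$$\sup_{A\in\mathcal R'}m_A(f_k)+\lambda(1-f_k)\le2^{-k}.$$
The set $B=\{f_k\to1\}$ carries $\lambda$, and $m_A(B)=0$ for every $A\in\mathcal R'$. If $X$ visited $B$ during $[\rho_0,\rho_1)$ with positive probability, the optional section theorem would give an $A\in\mathcal R'$ with $m_A(B)>0$. So (A) holds. ∎

We construct the stopping times one after another. Suppose $\tau_{i-1}$ has been constructed. Work on the canonical space of pairs $(r,X)$, where $(r,X_0)$ has the law of $(S_{\tau_{i-1}},X_{\tau_{i-1}})$. For the rest of this section, put $S_t=r\vee\sup_{u\le t}\varphi(X_u)$.

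**Step 1: a minimiser.** Let
$$\mathcal T=\{A\in\mathcal R:\nu_A\le\nu_i,\ \mu_A\le\mu_i\}.$$
This set contains the canonical form of the $i$-th stage of the given standard embedding. By Lemma 1, each member has $\mu_A=\mu_i$ and is therefore finite. Moreover $\nu_i-\nu_A$ is invariant, so $\nu_A=\nu_i$.

For Borel $f\ge0$, the map $A\mapsto\nu_A(f)$ is an increasing limit of continuous maps. So is $A\mapsto\mu_A(f)$ for $0\le f\in C_0(E)$, by Lemma 3 with $Y_t=e^{-t/k}$. Both maps are thus lower semicontinuous, and $\mathcal T$ is compact.

Choose a Borel $g$ with $0<g\le1$ and $\nu_i(g)<\infty$. Choose $\gamma:\mathbb R\to(0,1)$ strictly increasing for the barrier case, and strictly decreasing for the reverse case. The functional
$$J(\tau)=\mathbb E\int_0^\tau g(X_t)\gamma(S_t)\,dt$$
is finite and lower semicontinuous on $\mathcal T$. Let $\tau$ be a minimiser.

**Step 2: the swap.** Fix $s\in\mathbb Q$. Put $H=(-\infty,s)$ in the barrier case and $H=[s,\infty)$ in the reverse case. Apply Lemma 4 to
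$$\lambda=\mathbb P(X_\tau\in\cdot\,,S_\tau\in H),\qquad[\rho_0,\rho_1)=\{t<\tau:S_t\notin H\}.$$
We show that (B) is impossible.

Suppose (B) holds, and put $m=\mu_\rho$. Thinning with a new uniform variable gives an event $C\subset\{S_\tau\in H\}$, known at time $\tau$, with $\mathbb P(X_\tau\in\cdot\,,C)=m$.

We may assume that $C$ and $\{\rho<\infty\}$ are disjoint. To arrange this, toss an independent fair coin at time $0$. Keep $\rho$ only on heads and $C$ only on tails, and replace $m$ by $m/2$.

Given $\{\rho<\infty\}$, the process $X_{\rho+\cdot}$ is a realisation with initial law $m/m(E)$, and $\tau-\rho$ is a finite, strictly positive stopping time for it. Let $\vartheta(\cdot,\chi)$ be its canonical form. With a fresh $\chi$, define the stopping time
$$\tilde\tau=\begin{cases}\rho&\text{on }\{\rho<\infty\},\\ \tau+\vartheta(X_{\tau+\cdot},\chi)&\text{on }C,\\ \tau&\text{otherwise.}\end{cases}$$
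The piece of path removed on $\{\rho<\infty\}$ and the piece added on $C$ have the same unnormalised law, and both start from $m$. Hence $\mu_{\tilde\tau}=\mu_i$ and $\nu_{\tilde\tau}=\nu_i$. The canonical form of $\tilde\tau$ therefore belongs to $\mathcal T$.

Let $M_t$ be the running maximum of $\varphi$ along a piece. Since $S_\tau\in H$ on $C$ and $S_\rho\notin H$ on $\{\rho<\infty\}$,
$$\gamma(S_\tau\vee M_t)\le\gamma(s\vee M_t)\quad\text{on the added piece},$$
$$\gamma(S_\rho\vee M_t)\ge\gamma(s\vee M_t)\quad\text{on the removed piece}.$$
While $M_t<s$, the first inequality is strict in the barrier case, and the second is strict in the reverse case. In both cases $m$ is carried by $\{\varphi<s\}$, so $M_t<s$ for a positive time. The two pieces have the same law, so $J(\tilde\tau)<J(\tau)$. This contradicts minimality.

**Step 3: the barrier.** By (A), for each $s\in\mathbb Q$ there is a Borel set $B_s$ such that, almost surely,
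$$X_\tau\in B_s\ \text{ if }S_\tau\in H,\qquad X_t\notin B_s\ \text{ if }t<\tau\text{ and }S_t\notin H.$$

In the barrier case, put $b_i(x)=\inf\{s\in\mathbb Q:x\in B_s\}$. The first property gives $b_i(X_\tau)\le S_\tau$. The second gives $b_i(X_t)\ge S_t$ for $t<\tau$. In the reverse case, $b_i(x)=\sup\{s\in\mathbb Q:x\in B_s\}$ gives the reversed inequalities.

Finally, write $\tau$ in canonical form $\vartheta_i(r,X,\chi)$. On the original space, with a fresh $\chi$, set
$$\tau_i=\tau_{i-1}+\vartheta_i(S_{\tau_{i-1}},X_{\tau_{i-1}+\cdot},\chi).$$
This completes the induction and the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We use the following standard consequences of regularity [5, Chapters I, II and VI].

- For each $r>0$, almost surely $S_r>0$ and $S_r>X_r$.
- Hence, by the compensation formula, $X$ never jumps at a time $t$ with $X_{t-}=S_{t-}$.
- $X$ is not compound Poisson, so $\mathbb P(X_t=0)=0$ for almost every $t$. By Fubini's theorem, a.s. no level is occupied for a positive length of time.

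**Lemma 5.** *Let $r>0$, and let $\Gamma\subset\mathbb R^2$ be universally measurable with countable sections $\Gamma(y)$. Then $\mathbb P(S_r\in\Gamma(X_r))=0$.*

*Proof.* Extend the path on $[0,r]$ to a path $\tilde X$ on $[0,2r]$ by $\tilde X_{r+u}=X_r+X_u$. For $u\in[0,r]$, the path $(\tilde X_{u+t}-X_u)_{t\le r}$ has the law of $(X_t)_{t\le r}$. Its endpoint is $X_r$. Its supremum is $M_u-X_u$, where $M_u=\sup_{[u,u+r]}\tilde X$.

For each $u$, this path is a.s. continuous at both ends, and its supremum exceeds both end values. So $M_u$ a.s. belongs to the countable set $\Sigma$ of suprema of $\tilde X$ over intervals with rational endpoints. Therefore
$$r\,\mathbb P(S_r\in\Gamma(X_r))\le\mathbb E\,\mathrm{Leb}\{u\le r:X_u\in\Sigma-\Gamma(X_r)\}=0.\qquad∎$$

Let $\tau$ be any standard barrier embedding, with barrier $b$. Call $t$ a *violation* if $S_t>b(X_t)$. By (1), there is no violation before $\tau$.

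**Step 1: a.s. there is no $t<\tau$ with $X_t<S_t=b(X_t)$.** Let $D_s$ be the entrance time of $\{b<s\}$. For each $y$, the function $s\mapsto\mathbb E_ye^{-D_s}$ is monotone, so its set $\Gamma(y)$ of discontinuities is countable. The set $\Gamma$ is measurable, since it is determined by the values at rational $s$.

For $s\notin\Gamma(y)$, the entrance times of $\{b<s\}$ and $\{b\le s\}$ agree $\mathbb P_y$-a.s. By Lemma 5 and the Markov property, a.s. for every rational $r>0$, the first entrance times after $r$ of $\{b<S_r\}$ and $\{b\le S_r\}$ agree.

Suppose $t<\tau$ and $X_t<S_t=b(X_t)$. There are no jumps from the maximum, so $X_{t-}<S_{t-}=S_t$. Hence $S_r=S_t$ for some rational $r\in(0,t)$. After $r$, the path enters $\{b\le S_r\}$ by time $t$. It therefore enters $\{b<S_r\}$ before $\tau$, which is a violation.

**Step 2: contact at the maximum.** Let $C=\{x:b(x)=x\}$. Call $x\in C$ *good* if, under $\mathbb P_x$, violations a.s. occur at arbitrarily small times.

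In case (a) every $x\in C$ is good. Indeed, the process returns to $x$ at arbitrarily small positive times, and $S>x$ at those times.

In case (b), use that $P_t1_C\to1_C$ in $L^1_{\rm loc}$ as $t\downarrow0$. Along some sequence $t_k\downarrow0$ we then have $\mathbb P_x(X_{t_k}\in C)\to1$ for almost every $x\in C$. Since $S_{t_k}>X_{t_k}$ a.s., these points are good.

So the points of $C$ that are not good lie in a Borel set $N$ with $\mu(N)=0$, and $N=\emptyset$ in case (a). Almost surely there is no $t<\tau$ with $X_t=S_t\in C\setminus N$. Otherwise the section theorem and the strong Markov property would give a violation before $\tau$.

Reset $b=+\infty$ on $N$. Then (1) still holds, and Steps 1 and 2 give $S_t<b(X_t)$ for all $t<\tau$. This proves (3), with the infimum attained. In case (a), it proves (3) for *every* barrier of $\tau$.

**Step 3: uniqueness.** Let $\tau,\tilde\tau$ be standard barrier embeddings. By (3) we may realise them on one space, with barriers $b,\tilde b$. Put $\rho=\tau\wedge\tilde\tau$, so that $S_\rho\ge\min(b,\tilde b)(X_\rho)$.

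If $b(X_\rho)\le\tilde b(X_\rho)$, then $\rho=\tau$. Otherwise $\rho=\tilde\tau$. Hence $\mu_\rho\le\mu$. Lemma 1 gives $\nu_\rho=\nu_\tau=\nu_{\tilde\tau}$, so $\rho=\tau=\tilde\tau$ a.s.

**Step 4: formula (4).** In case (a), the $1$-resolvent has a bounded continuous density $u$. The hitting time of $y$ from $x$ has Laplace transform $u(y-x)/u(0)$ at $1$. The local time $L^x$ is continuous, grows only at $x$, and grows immediately when the process starts at $x$ [5, Chapters II and V]. Lemma 2 gives $\ell=u+u*\nu_1-u*\mu$. So $\ell$ is Borel and $\ell(x)=\mathbb EL^x_\tau$.

Fix $s$, and write $T=T_s$, $\ell_s(x)=\mathbb EL^x_{\tau\wedge T}$ and $\lambda=\mathbb P(X_\tau\in\cdot\,,\tau<T)$. By (1), $\lambda$ is carried by $\{b<s\}$, and $\ell_s=\ell$ on that set.

Put $g(y,x)=\mathbb E_yL^x_T$. Then $g(y,x)\le g(x,x)$. This is finite because $[s,\infty)$ is reached from $x$ with positive probability. Hunt's switching identity [8, VI.1.16] gives $g(y,x)=\widehat{\mathbb E}_xL^y_T$.

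The strong Markov property at $\tau$ gives $\ell_s(x)=g(0,x)-\int g(y,x)\lambda(dy)$. Applying the strong Markov property of the dual process at a stopping time $\rho$, we get
$$\ell_s(x)=\widehat{\mathbb E}_x\big[L^0_{\rho\wedge T}+\ell_s(X_\rho)1_{\{\rho<T\}}\big]-\int\lambda(dy)\,\widehat{\mathbb E}_xL^y_{\rho\wedge T}.$$
Since $\ell_s\le\ell$, this shows $\ell_s\le V_s$.

Now let $\rho$ be the entrance time of a compact set $K\subset\{b<s\}$. Then $\ell_s(X_\rho)=\ell(X_\rho)$ when $\rho<\infty$, and $L^y_\rho=0$ for $y\in K$. Hence
$$V_s(x)\le\ell_s(x)+g(x,x)\lambda(\mathbb R\setminus K).$$
The last term can be made arbitrarily small, so $V_s=\ell_s$.

Let $C_s=\{\ell_s=\ell\}$, which contains $\{b<s\}$. A fixed point of $C_s$ is a.s. not visited during $[T,\tau)$, since a visit would add local time. The same is then true of a countable dense subset of $C_s$. By continuity of $u$, the process started anywhere in $C_s$ enters that subset immediately. The section theorem now shows that $C_s$ itself is a.s. not visited during $[T,\tau)$.

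As in Step 3 of Section 5, $\inf\{s\in\mathbb Q:x\in C_s\}$ is therefore a barrier for $\tau$. By Step 2, (3) holds for it. ∎

## 7. Processes without negative jumps

Let $H_c$ be the hitting time of $c$, and let $W=W^{(q)}$. For $c\le x\le s$ with $c<s$, the classical identities for $-X$ ([18, Chapter 8] and [20, Section 2]) read
$$\mathbb E_x[e^{-qH_c};H_c<T_s^+]=\frac{W(s-x)}{W(s-c)},\tag{12}$$
$$\mathbb E_x\big[e^{-qT_s^+-\theta(X_{T_s^+}-s)};T_s^+<H_c\big]=Z(s-x,\theta)-\frac{W(s-x)}{W(s-c)}Z(s-c,\theta),\tag{13}$$
$$\mathbb E_x\int_0^{H_c\wedge T_s^+}e^{-qt}1_{\{X_t\in dy\}}\,dt=\Big(\frac{W(s-x)}{W(s-c)}W(y-c)-W(y-x)\Big)dy,\quad c<y<s.\tag{14}$$
We also use that $W$ is locally Lipschitz on $(0,\infty)$.

### Proof of Theorem 3

Here $q=0$. Unbounded variation implies that $0$ is regular for both half-lines and for $\{0\}$ [5, Chapter VII], and that $T_s=T_s^+$ a.s. The given embedding is standard, by transience or because it has finite mean. Let $\tau$ and $b$ be as in Theorem 2(a), and put $\pi(s)=\mathbb P(S_\tau<s)$.

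We first show that $\pi(r)>0$ for every $r>0$. Otherwise $\tau\ge T_r$ a.s., which is impossible in each case:

- If $\mathbb EX_1<0$, then $\mathbb P(T_r=\infty)>0$.
- If $\mathbb EX_1=0$, then $\mathbb ET_r=\infty$ by Wald's identity, whereas $\mathbb E\tau=\mathbb E\sigma<\infty$.
- If $\mathbb EX_1>0$, optional stopping of the positive martingale $e^{-\Phi X}$ would give $\int e^{-\Phi x}\mu(dx)\le e^{-\Phi r}<1$.

Put $\eta(s)=\sup\{x<s:b(x)<s\}$, a nondecreasing function. On $\{S_\tau<s\}$ we have $X_\tau\le\eta(s)$. In particular $\eta(s)$ is finite for $s>0$. We also have
$$X_t\ge\eta(S_t)\qquad\text{for }t\le\tau.\tag{15}$$
Indeed, otherwise some $x\in(X_t,S_t)$ has $b(x)<S_t$. Having no negative jumps, the path visits $x$ after attaining $S_t$ and before time $t$. This contradicts (1).

Thus $X_\tau\le\eta(s)$ on $\{S_\tau<s\}$, and $X_\tau\ge\eta(s)$ on the complement. It follows that
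$$\mathbb E[f(X_\tau);S_\tau<s]=\int_0^{\pi(s)}f(Q(u))\,du\qquad(f\ge0).\tag{16}$$

Take $0<r<s$ and $c<\min(-1,\eta(r))$. By (12) and the strong Markov property,
$$W(s)=\mathbb E[W(s-X_\tau);\tau<H_c\wedge T_s]+W(s-c)\,\mathbb P(H_c\le\tau,\,H_c<T_s).$$
By (15), $H_c\le\tau$ implies $H_c<T_r$. By (12), the ratio $W(y)/W(y+s)$ increases with $y$. The last term is therefore at most
$$\frac{W(s-c)\,W(r)}{W(-c)}\le\frac{W(s+1)}{W(1)}\,W(r).$$
Let $c\to-\infty$ and then $r\downarrow0$, using $W(0)=0$. With (16) this gives
$$\int_0^{\pi(s)}W(s-Q(u))\,du=W(s).$$
By (16), $Q(u)<s$ for $u<\pi(s)$, so the integrand is positive. Hence $\pi(s)$ is the smallest solution, that is, $\pi(s)=p(s)$.

Finally, put $b^*(x)=\inf\{s>0:Q(p(s))\ge x\}$. By (16), a.s. $X_\tau\le Q(p(s))$ for all rational $s>S_\tau$. So $S_\tau\ge b^*(X_\tau)$.

Also $Q(p(s))\le\eta(s)$. If $X$ entered $(-\infty,Q(p(s))]$ during $[T_s,\tau)$, it would immediately go below $\eta(s)$, contradicting (15). Using all rational $s>0$, we get $S_t\le b^*(X_t)$ for $t<\tau$.

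So $b^*$ is a barrier for $\tau$, and (3) holds for it. The inequality $S_t\ge b^*(X_t)$ is equivalent to $X_t\le\xi_\mu(S_t)$. ∎

### Proof of Theorem 4

Suppose $\tau<\infty$. Since $a$ is locally bounded away from $0$, right-continuity gives $X_\tau<S_\tau$. In particular $\tau>0$. As $X_{\tau-}\le X_\tau$, the maximum $S$ is constant near $\tau$. Hence
$$X_\tau\le\xi(S_\tau)\le X_{\tau-}\le X_\tau.$$
This proves $X_\tau=\xi(S_\tau)$. It also shows that $\{\tau<T_s^+\}=\{\tau<\infty,\,S_\tau\le s\}$.

Fix $s\ge0$ and $c<\inf_{[0,s]}\xi$. If $H_c<T_s^+$, then $\tau<H_c$. The strong Markov property at $\tau$ in (12) therefore gives
$$W(s)=\int_{[0,s]}W(s-\xi(r))\,G(dr).\tag{17}$$

Insert $W(s-\xi(r))=W(a(r))+\int_r^sW'(y-\xi(r))\,dy$ and use Fubini's theorem. As measures on $[0,\infty)$,
$$W(ds)=W(a(s))\,G(ds)+\Big(\int_{[0,s]}W'(s-\xi(r))\,G(dr)\Big)ds.$$
On $0\le r\le s\le s_1$, the kernel $W'(s-\xi(r))/W(a(s))$ is bounded by some constant $M$. The $k$-th iterate of this Volterra operator thus has norm at most $(Ms_1)^k/k!$ on finite measures on $[0,s_1]$. Iteration gives $G=\sum_k(-1)^kG_k$.

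Let $f(x)$ be the right side of (13) or (14). By the strong Markov property at $\tau$, the left side of (5) or (6), respectively, equals
$$f(0)-\int_{[0,s]}f(\xi(r))\,G(dr).$$
By (17), the multiples of $W(s-x)$ cancel. Since $c$ can be taken arbitrarily negative, this gives (5) and (6). ∎
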